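\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\relint}{\operatorname{relint}}

\begin{document}

\title[Typical piecewise contractions]{A short proof that typical multi-dimensional piecewise contractions are asymptotically periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A piecewise contraction (PC) is a map that contracts distances on each of finitely many pieces of its domain. Gaiv\~ao and Pires proved that asymptotic periodicity holds for almost every parameter in families of PCs of a compact metric space that satisfy an entropy hypothesis (E) and a transversality hypothesis (T). They deduced that piecewise-affine contractions on typical polyhedral partitions are asymptotically periodic on their regular points. We give a short, elementary proof of both theorems. It shows that Hypothesis (E), whose verification is the longest part of the original work, can be dropped. The second theorem then holds for all orbits, and for nonlinear contractions and partitions.
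\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A piecewise contraction (PC) is obtained by cutting a metric space into finitely many pieces and applying a contraction to each of them. Such maps model switched server systems \cite{CSR93}, dissipative outer billiards \cite{DGG15} and election methods \cite{JO}. A basic question is whether a given PC is asymptotically periodic, that is, whether finitely many periodic orbits attract all the others.

On the interval the answer is typically, but not always, positive. The contracted rotation $x\mapsto\lambda x+b \pmod 1$ has a Cantor attractor for a non-empty set of parameters of measure zero \cite{B93,LN18}. Nogueira, Pires and Rosales \cite{NPR14,NPR18} showed that, once the branches of an interval PC are fixed, almost every position of the discontinuities yields an asymptotically periodic map.

In higher dimensions PCs may have positive entropy \cite{CGMU16,KR06}, but their attractor is still a finite union of periodic orbits if it avoids the discontinuities \cite{CGMU16}. Asymptotic periodicity is topologically generic under injectivity assumptions \cite{CB,JL25}, and Bruin and Deane \cite{BD09} established it for almost every parameter in families of piecewise-linear contractions of the complex plane.

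The work closest to ours is that of Gaiv\~ao and Pires \cite{GP}. Their criterion \cite[Theorem~2.1]{GP} gives almost sure asymptotic periodicity under two hypotheses. Hypothesis (T) says that each itinerary ends near the discontinuities only for a small set of parameters. Hypothesis (E) says that the itineraries of all nearby maps, counted together, have an arbitrarily small exponential growth rate. They apply the criterion to piecewise-affine contractions of a polytope cut by translated hyperplanes \cite[Theorem~2.2]{GP}. For this family (T) takes a few lines, whereas (E) occupies Proposition~3.8 and Lemmas~5.1--5.10 of \cite{GP}. Its proof uses multiplicity entropy, stability of the refined partitions in the Hausdorff metric, an estimate for the distance to a polyhedron, and a count of the regions of a hyperplane arrangement.

Here we show that (T) alone suffices (Theorem~\ref{th:main}), so that none of these tools is needed. They are replaced by one counting argument, Proposition~\ref{prop:key}. The same argument treats arbitrary contractions on pieces cut out by level sets of Lipschitz functions (Theorem~\ref{th:levels}), and the polyhedral theorem is a special case (Corollary~\ref{cor:affine}). The proofs use nothing beyond Banach's fixed point theorem and basic properties of the Lebesgue integral.

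Several ingredients are not new. The setting, Hypothesis (T), the idea of summing it over itineraries, and the slab estimate in Section~\ref{sec:levels} are taken from \cite{GP}. Lemma~\ref{lem:count} is the classical count of words by special factors \cite{C97,MH38}, which was applied to PCs in \cite[Lemma~2.7]{CGM20}. Lemma~\ref{lem:periodic} is a variant of \cite[Lemma~3.2]{CB}, \cite[Theorem~3.1]{CGMU16} and \cite[Lemma~3.6]{GP}; we prove it directly with the pigeonhole argument of Morse and Hedlund \cite{MH38}. To our knowledge, Proposition~\ref{prop:key} and the removal of (E) are new.

Section~\ref{sec:results} contains the definitions and statements. In Section~\ref{sec:metric} we prove the two lemmas, the proposition and Theorem~\ref{th:main}. Theorem~\ref{th:levels} and its corollary are proved in Sections~\ref{sec:levels} and~\ref{sec:affine}.

\section{Main results}\label{sec:results}

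Throughout, $(X,\dist)$ is a non-empty compact metric space, $0<\lambda<1$, and $\A$ is a finite set of $N$ labels, also called letters. A property holds for almost every parameter if it fails only on a set of Lebesgue outer measure $\Leb^*$ zero.

\begin{defn}[Piecewise contraction]\label{def:pc}
A \emph{piecewise $\lambda$-contraction} is a map $f\colon X\to X$, given together with pairwise disjoint open sets $A_i\subset X$ and $\lambda$-Lipschitz maps $\varphi_i\colon X\to X$, $i\in\A$, such that $f=\varphi_i$ on $A_i$. Its \emph{singular set} is $S(f)=X\setminus\bigcup_i A_i$. For a word $\alpha=(i_0,\ldots,i_{n-1})\in\A^n$ we write
$$\varphi^\alpha=\varphi_{i_{n-1}}\circ\cdots\circ\varphi_{i_0}.$$
\end{defn}

In \cite{GP} it is also assumed that the $A_i$ are connected with dense union and that the $\varphi_i$ are bi-Lipschitz. We do not need these assumptions.

\begin{defn}[Regular points and itineraries]
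A point is \emph{regular} if its forward orbit avoids $S(f)$. The regular points form a forward invariant set $Z(f)$. A word $(i_0,\ldots,i_{n-1})$ is an \emph{itinerary of order $n$} if some $x\in X$ satisfies $f^k(x)\in A_{i_k}$ for $0\le k<n$. These words form the set $\mathcal{I}_n(f)$.
\end{defn}

Let $\omega(f,x)$ be the set of subsequential limits of $(f^k(x))_{k\ge0}$.

\begin{defn}[Asymptotically periodic]\label{def:ap}
The map $f$ is \emph{asymptotically periodic} on a forward invariant set $Y$ if there are finitely many periodic orbits of $f$ such that $\omega(f,x)$ is one of them for each $x\in Y$.
\end{defn}

This property passes to forward invariant subsets of $Y$. It implies that $\bigcup_{x\in Y}\omega(f,x)$ is a finite union of periodic orbits, which is the definition used in \cite{GP}.

By a \emph{family} $\{f_\mu\}_{\mu\in U}$, where $U\subset\Rr^M$, we mean any collection of piecewise $\lambda$-contractions of $X$ with the same label set $\A$. No continuity or measurability in $\mu$ is assumed. The objects attached to $f_\mu$ are written $A_{i,\mu}$, $\varphi^\alpha_\mu$, $S_\mu$ and $Z_\mu$. For $\mu^*\in U$ and $\delta>0$, put
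$$
U_\delta(\mu^*)=\{\mu\in U\colon |\mu-\mu^*|<\delta\},\qquad
\mathcal{J}_n^\delta(\mu^*)=\bigcup_{\mu\in U_\delta(\mu^*)}\mathcal{I}_n(f_\mu).
$$

\begin{defn}[Hypothesis (T) of \cite{GP}]\label{def:T}
The family satisfies \emph{Hypothesis (T)} at $\mu^*$ if, for some point $x_0\in X$ and some positive constants $a,c,\varepsilon_0,\delta_0,n_0$, the bound
\begin{equation}\tag{T}
\Leb^*\big\{\mu\in U_{\delta_0}(\mu^*)\colon \dist(\varphi^\alpha_\mu(x_0),S_\mu)\le\varepsilon\big\}\le c\,\varepsilon^a
\end{equation}
holds whenever $0<\varepsilon<\varepsilon_0$, $n\ge n_0$ and $\alpha\in\mathcal{J}_n^{\delta_0}(\mu^*)$.
\end{defn}

\begin{thm}\label{th:main}
Suppose that the open balls of $X$ are connected and that the family $\{f_\mu\}_{\mu\in U}$ satisfies Hypothesis (T) at $\mu^*$. Then $f_\mu$ is asymptotically periodic on $Z_\mu$ for almost every $\mu\in U_{\delta_0}(\mu^*)$.
\end{thm}

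This contains \cite[Theorem~2.1]{GP}, where the conclusion is obtained on $U_\delta(\mu^*)$, for some $\delta>0$, under the further hypothesis
\begin{equation}\tag{E}
\lim_{\delta\to0^+}\limsup_{n\to\infty}\frac1n\log\#\mathcal{J}_n^\delta(\mu^*)=0.
\end{equation}

The idea of the proof is to compare two growth rates. Call an itinerary $\alpha$ critical if $\varphi^\alpha(X)$ does not lie in a single piece. Only critical itineraries can be continued in more than one way. Hence, unless they die out, their number has the same exponential growth rate as the number of all itineraries. On the other hand, (T) makes their growth rate strictly smaller for almost every parameter. So they die out, and asymptotic periodicity follows.

Our second result concerns fixed contractions on a moving partition. Let $g_1,\ldots,g_\ell\colon X\to\Rr$ be Lipschitz functions, let $\A=\{-1,1\}^\ell$, and let $\varphi_i\colon X\to X$, $i\in\A$, be $\lambda$-Lipschitz. For $\mu\in\Rr^\ell$ and $x\in X$, let $\sigma_\mu(x)\in\A$ be the vector whose $j$-th entry is the sign of $g_j(x)-\mu_j$. When $g_j(x)=\mu_j$, either sign may be chosen. Set
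\begin{equation}\label{eq:fmu}
f_\mu(x)=\varphi_{\sigma_\mu(x)}(x),\qquad x\in X.
\end{equation}

\begin{thm}\label{th:levels}
For almost every $\mu\in\Rr^\ell$, the map \eqref{eq:fmu} is asymptotically periodic on all of $X$, and its periodic orbits avoid the level sets $\{g_j=\mu_j\}$, $1\le j\le\ell$.
\end{thm}

\begin{cor}\label{cor:affine}
Let $X\subset\Rr^d$ be a compact convex polytope, possibly of dimension less than $d$, and let $g_j(x)=\langle v^{(j)},x\rangle$ for unit vectors $v^{(1)},\ldots,v^{(\ell)}$. Let the $\varphi_i$ be affine maps that are contractions for a common norm on $\Rr^d$ and send $X$ into its relative interior $\relint(X)$. Then, for almost every $\mu\in\Rr^\ell$, the map \eqref{eq:fmu} is asymptotically periodic on $X$, and its periodic orbits avoid the relative boundary of $X$ and the hyperplanes $\langle v^{(j)},x\rangle=\mu_j$.
\end{cor}

The singular set used in \cite{GP} for this family is formed by the relative boundary and the hyperplanes. Thus Corollary~\ref{cor:affine} contains both \cite[Theorem~2.2]{GP}, which covers only regular points, and \cite[Corollary~2.3]{GP}, which covers all points when the $\varphi_i$ are homotheties.

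\section{Piecewise contractions on metric spaces}\label{sec:metric}

Let $f$ be a piecewise $\lambda$-contraction. The following notion lets us treat $Z(f)$ in Theorem~\ref{th:main} and $X$ in Theorem~\ref{th:levels} at the same time.

\begin{defn}[Coding]
A \emph{coding} of $f$ consists of a forward invariant set $Y\subset X$ and a map $\sigma\colon Y\to\A$ such that $\sigma=i$ on $Y\cap A_i$ for each $i$, and $f(x)=\varphi_{\sigma(x)}(x)$ for each $x\in Y$. The \emph{code} of $x\in Y$ is the sequence $(\sigma(f^k(x)))_{k\ge0}$. For $n\ge1$, let $L_n\subset\A^n$ be the set of words that occur as $n$ consecutive letters of some code.
\end{defn}

\begin{defn}[Critical word]
A word $\alpha\in L_n$ is \emph{critical} if $\varphi^\alpha(X)$ is contained in none of the sets $A_i$. The critical words of length $n$ form the set $C_n$.
\end{defn}

Fix a coding. If $\alpha$ occupies the positions $k,\ldots,k+n-1$ of the code of $x$, then
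\begin{equation}\label{eq:atom}
f^{k+n}(x)=\varphi^\alpha(f^k(x))\in\varphi^\alpha(X).
\end{equation}
If moreover $\varphi^\alpha(X)\subset A_i$, then the next letter of the code is $i$. Therefore
\begin{equation}\label{eq:forced}
\text{a non-critical word is followed by the same letter wherever it occurs.}
\end{equation}

\begin{lem}\label{lem:count}
For every $k\ge1$, we have $\#L_k\le N+N\sum_{n=1}^{k-1}\#C_n$.
\end{lem}

\begin{proof}
A word of $L_{n+1}$ is a word $\alpha\in L_n$ followed by a letter. By \eqref{eq:forced}, this letter is determined by $\alpha$ unless $\alpha\in C_n$. Hence $\#L_{n+1}\le\#L_n+N\,\#C_n$. Sum over $n$ and use $\#L_1\le N$.
\end{proof}

\begin{lem}\label{lem:periodic}
If $C_n=\emptyset$ for some $n\ge1$, then $f$ is asymptotically periodic on $Y$, and $\omega(f,x)\cap S(f)=\emptyset$ for every $x\in Y$.
\end{lem}

\begin{proof}
By \eqref{eq:forced}, any $n$ consecutive letters of a code determine all the later ones. Since $L_n$ is finite, there are finitely many codes, and each is eventually periodic.

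Write one of these codes as $\beta\gamma\gamma\gamma\cdots$, with words $\beta$ and $\gamma$ of lengths $m\ge0$ and $p\ge1$. Let $z$ be the fixed point of the contraction $\varphi^\gamma$. Every $x\in Y$ with this code satisfies
$$f^{m+kp}(x)=(\varphi^\gamma)^k(f^m(x))\longrightarrow z\qquad\text{as }k\to\infty.$$
The compact set $K=\bigcup_{\alpha\in L_n}\varphi^\alpha(X)$ contains $f^k(x)$ for all $k\ge n$, by \eqref{eq:atom}. Since $C_n=\emptyset$, it lies in the union of the open sets $A_i$. So $K$ avoids $S(f)$, and $f$ is continuous at each point of $K$. Induction on $j\ge0$ now gives
$$\lim_{k\to\infty}f^{m+kp+j}(x)=f^j(z)\in K.$$
The case $j=p$ shows that $f^p(z)=z$. The cases $0\le j<p$ show that $\omega(f,x)$ is the orbit of $z$. This periodic orbit lies in $K$ and depends only on the code of $x$.
\end{proof}

We now pass to families. The next proposition is the step that replaces Hypothesis (E). In its proof, two parameters are grouped together when they have the same words of a given length, whether or not they are close in $\Rr^M$.

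\begin{prop}\label{prop:key}
Let $\{f_\mu\}_{\mu\in P}$, $P\subset\Rr^M$, be a family. Fix a coding of each $f_\mu$, with sets of words $L_n(\mu)$ and sets of critical words $C_n(\mu)$. Suppose that there are $b>0$, $0<q<1$ and $n_1\ge1$ such that
\begin{equation}\label{eq:rare}
\Leb^*\{\mu\in P\colon\alpha\in C_n(\mu)\}\le b\,q^n\qquad\text{for all }n\ge n_1,\ \alpha\in\A^n.
\end{equation}
Then, for almost every $\mu\in P$, the set $C_n(\mu)$ is empty for all large $n$.
\end{prop}

\begin{proof}
Fix $r\in(q,1)$ and consider the growth rates
$$
h(\mu)=\inf_{k\ge1}\big(\#L_k(\mu)\big)^{1/k},\qquad
\theta(\mu)=\limsup_{n\to\infty}\big(\#C_n(\mu)\big)^{1/n},
$$
both of which lie in $[0,N]$.

\medskip
\noindent Claim A. $h(\mu)\le\max\{1,\theta(\mu)\}$ for every $\mu\in P$.
\medskip

Let $s>\max\{1,\theta(\mu)\}$. Then $\#C_n(\mu)=O(s^n)$, so $\#L_k(\mu)=O(s^k)$ by Lemma~\ref{lem:count}. Hence $h(\mu)\le s$, which proves Claim A.

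\medskip
\noindent Claim B. $\theta(\mu)\le r\,h(\mu)$ for almost every $\mu\in P$.
\medskip

Fix $k\ge1$ and $W\subset\A^k$, and put
$$t=(\#W)^{1/k},\qquad P_W=\{\mu\in P\colon L_k(\mu)=W\}.$$
There are countably many pairs $(k,W)$, so it suffices to show that $\theta\le rt$ almost everywhere on $P_W$. If $W$ is empty, then there are no codes and $\theta=0$ on $P_W$. We may therefore assume $t\ge1$.

Let $W_n$ be the set of words of length $n$ that consist of $\lfloor n/k\rfloor$ words of $W$ followed by fewer than $k$ arbitrary letters. Then
\begin{equation}\label{eq:Wn}
\#W_n\le N^kt^n,\qquad\text{and}\qquad C_n(\mu)\subset L_n(\mu)\subset W_n\quad\text{for all }\mu\in P_W.
\end{equation}
For $n\ge n_1$ and $\alpha\in\A^n$, enclose the set in \eqref{eq:rare} in a Borel set $G_\alpha$ of measure at most $bq^n$. Define
$$
F=\sum_{n\ge n_1}(rt)^{-n}\sum_{\alpha\in W_n}\mathbf{1}_{G_\alpha},
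\qquad\text{so that}\qquad
\int_{\Rr^M}F\le bN^k\sum_{n\ge n_1}\Big(\frac qr\Big)^n<\infty.
$$
Thus $F$ is finite almost everywhere. By \eqref{eq:Wn}, we have $\#C_n(\mu)\le F(\mu)(rt)^n$ for all $\mu\in P_W$ and $n\ge n_1$. So $\theta\le rt$ at every point of $P_W$ where $F$ is finite, which proves Claim B.

\medskip
The two claims give $\theta(\mu)\le r\max\{1,\theta(\mu)\}$ for almost every $\mu\in P$. Since $r<1$, this forces $\theta(\mu)<1$. The integers $\#C_n(\mu)$ then vanish for all large $n$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

Let $P=U_{\delta_0}(\mu^*)$ and fix $D>\diam(X)$. Code $f_\mu$ on $Y=Z_\mu$ by giving each point the label of the piece that contains it. Then $L_n(\mu)\subset\mathcal{J}_n^{\delta_0}(\mu^*)$ for all $\mu\in P$.

Suppose that $\alpha\in C_n(\mu)$. The open ball with centre $\varphi_\mu^\alpha(x_0)$ and radius $D\lambda^n$ contains $\varphi^\alpha_\mu(X)$, so it lies in none of the disjoint open sets $A_{i,\mu}$. Being connected, it does not lie in their union either. Hence
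$$\dist(\varphi^\alpha_\mu(x_0),S_\mu)\le D\lambda^n.$$
Choose an integer $n_1\ge n_0$ with $D\lambda^{n_1}<\varepsilon_0$. For $n\ge n_1$ and $\alpha\in\mathcal{J}_n^{\delta_0}(\mu^*)$, Hypothesis (T) with $\varepsilon=D\lambda^n$ gives \eqref{eq:rare} with $b=cD^a$ and $q=\lambda^a$. For any other $\alpha\in\A^n$, the set in \eqref{eq:rare} is empty. The theorem follows from Proposition~\ref{prop:key} and Lemma~\ref{lem:periodic}.\qed

\begin{rem}
If (E) is also assumed, as in \cite[Theorem~2.1]{GP}, then Lemma~\ref{lem:count} and Proposition~\ref{prop:key} can be replaced by the union bound used there. Indeed, by \eqref{eq:rare}, the set of $\mu\in U_\delta(\mu^*)$ with $C_n(\mu)\ne\emptyset$ has outer measure at most $bq^n\,\#\mathcal{J}_n^\delta(\mu^*)$ when $\delta\le\delta_0$ and $n\ge n_1$. For small $\delta$ this tends to $0$ by (E), and Lemma~\ref{lem:periodic} finishes the proof.
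\end{rem}

\section{Proof of Theorem~\ref{th:levels}}\label{sec:levels}

The map \eqref{eq:fmu} is a piecewise $\lambda$-contraction with pieces
$$A_{i,\mu}=\{x\in X\colon s_j(g_j(x)-\mu_j)>0\text{ for }1\le j\le\ell\},\qquad i=(s_1,\ldots,s_\ell)\in\A.$$
Its singular set is the union of the level sets $\{g_j=\mu_j\}$, and $\sigma_\mu$ is a coding on $Y=X$.

Fix $x_0\in X$, $D>\diam(X)$ and a common Lipschitz constant $\kappa>0$ for the $g_j$. Let $\alpha\in\A^n$. If $|g_j(\varphi^\alpha(x_0))-\mu_j|>\kappa D\lambda^n$ for all $j$, then each function $g_j-\mu_j$ has a constant non-zero sign on $\varphi^\alpha(X)$, so $\alpha\notin C_n(\mu)$. The parameters for which $\alpha$ is critical therefore lie in $\ell$ coordinate slabs of width $2\kappa D\lambda^n$. For a cube $P=[-R,R]^\ell$ this gives
$$\Leb^*\{\mu\in P\colon\alpha\in C_n(\mu)\}\le 2\ell\kappa D\,(2R)^{\ell-1}\lambda^n,$$
which is \eqref{eq:rare} with $q=\lambda$.

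By Proposition~\ref{prop:key} and Lemma~\ref{lem:periodic}, for almost every $\mu\in P$ the map $f_\mu$ is asymptotically periodic on $X$ and every set $\omega(f_\mu,x)$ avoids the level sets $\{g_j=\mu_j\}$. Every periodic orbit is such a set. To conclude, let $R$ run over the positive integers.\qed

\begin{rem}
Take $X=[0,1]$, $g_j(x)=x$ and contractions $\psi_0,\ldots,\psi_\ell\colon[0,1]\to(0,1)$. Let $\varphi_i=\psi_k$ when exactly $k$ entries of $i$ equal $1$. For $0<\mu_1<\cdots<\mu_\ell<1$, the map \eqref{eq:fmu} is the interval PC with branches $\psi_0,\ldots,\psi_\ell$ and break points $\mu_j$. Theorem~\ref{th:levels} thus also recovers the theorem of Nogueira, Pires and Rosales \cite{NPR18} that is reproved in \cite[Theorem~4.1]{GP}.
\end{rem}

\section{Proof of Corollary~\ref{cor:affine}}\label{sec:affine}

Give $X$ the metric induced by the norm for which the $\varphi_i$ are contractions. Linear functionals on $\Rr^d$ are Lipschitz for every norm, so Theorem~\ref{th:levels} applies. It gives all the assertions except the one about the relative boundary. That one holds because every periodic point belongs to $f_\mu(X)\subset\relint(X)$.\qed

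\end{document}
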